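\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\def\cA{\mathcal A}\def\cB{\mathcal B}\def\cG{\mathcal G}\def\cH{\mathcal H}\def\cP{\mathcal P}
\def\bbF{\mathbb F}
\def\ba{\mathbf a}\def\bb{\mathbf b}\def\bc{\mathbf c}\def\bs{\mathbf s}\def\bt{\mathbf t}
\def\bw{\mathbf w}\def\bx{\mathbf x}\def\by{\mathbf y}\def\bz{\mathbf z}
\def\NCSP{\#\mathsf{CSP}}\def\NpCSP{\#_p\mathsf{CSP}}\def\NFCSP{\#_{\bbF}\mathsf{CSP}}
\def\Aut{\mathsf{Aut}}\def\hom{\mathsf{hom}}\def\pr{\mathsf{pr}}
\def\SP#1{\langle #1\rangle}
\let\sse=\subseteq \let\tm=\times \let\Gm=\Gamma \let\ld=\lambda

\title{Modular Counting CSP: Rectangularity and Dichotomies}
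\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The problem $\NpCSP(\cH)$ asks for the number of homomorphisms from a given structure to a fixed relational structure $\cH$, modulo a prime $p$. Its complexity is known for graphs and for 2-element structures. For general structures Kazeminia and Bulatov (STACS 2025) found an algorithm that works when $p=2$ and the modular clone of $\cH$ has a Mal'tsev polymorphism. For odd $p$ the classification has been incomplete even on three elements.

We prove a dichotomy for all structures with at most $p$ elements, and for all $p$-conservative structures. If such a structure is $p$-rigid, the problem is solvable in polynomial time when the structure is strongly $p$-rectangular, and is $\#_p$P-complete otherwise. The criterion is decidable, and the dichotomy extends to constraints with weights in a finite field. This settles the complexity of every fixed structure for all but finitely many primes, and completes the classifications of 3-element and conservative structures begun by Bulatov and Kazeminia (STACS 2026). We also extend the parity algorithm to every prime, with no bound on the size of the structure, under a balancedness condition that is automatic for $p=2$.
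\end{abstract}

\section{Introduction}

Exact counting for the Constraint Satisfaction Problem (CSP) is completely classified, both without weights \cite{Bul13,DR13} and with complex weights \cite{CC17}. Counting modulo a prime is much less understood. The hardness proofs for exact counting rely on interpolation and on comparing absolute values, and a finite field supports neither.

\medskip
\noindent\textbf{Modular counting.}
All structures in this paper are finite, and $H$ denotes the base set of a structure $\cH$. We write $\hom(\cG,\cH)$ for the number of homomorphisms from $\cG$ to $\cH$. Given $\cG$, the problem $\NCSP(\cH)$ asks for this number, and $\NpCSP(\cH)$ asks for its residue modulo a prime $p$. The latter problem lies in $\#_p$P, the class of problems of counting accepting paths modulo $p$ \cite{Fab08}. Reductions are polynomial time Turing reductions.

A structure is \emph{$p$-rigid} if it has no automorphism of order $p$. Repeatedly restricting $\cH$ to the fixed points of such an automorphism produces a $p$-rigid structure $\cH^{*p}$ with $\hom(\cG,\cH)\equiv\hom(\cG,\cH^{*p})\pmod p$ for all $\cG$ \cite{FJ15,BK22}. So only $p$-rigid structures need to be classified.

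\medskip
\noindent\textbf{Modular clones and rectangularity.}
The following notions are from \cite{KB25,BK26}. The quantifier $\exists^{\equiv p}\bz$ asserts that the number of suitable tuples $\bz$ is not divisible by $p$. The \emph{$p$-modular clone} $\SP\cH_p$ consists of the relations obtained from those of $\cH$ and equality by conjunction and such quantifiers. The structure is \emph{$p$-conservative} if $\SP\cH_p$ contains every subset of $H$.

A relation $R$ is \emph{rectangular} if, for every split of its coordinates into two groups, $(\ba,\bc),(\ba,\mathbf d),(\bb,\bc)\in R$ implies $(\bb,\mathbf d)\in R$. The structure $\cH$ is \emph{strongly $p$-rectangular} if all relations in $\SP\cH_p$ are rectangular. A \emph{Mal'tsev polymorphism} of a set of relations is an operation $m\colon H^3\to H$ that satisfies $m(a,b,b)=m(b,b,a)=a$ and, applied coordinatewise, preserves each of the relations. Relations with such a polymorphism are rectangular.

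A matrix is \emph{rank-1 block} if, after permuting rows and columns, it is block-diagonal with blocks of rank at most 1. The structure $\cH$ is \emph{strongly $p$-balanced} if, for every $R\in\SP\cH_p$ and every split of its coordinates into three groups, the matrix
\begin{equation}\label{eq:N}
N(\bx,\by)=|\{\bz\mid(\bx,\by,\bz)\in R\}|
\end{equation}
is rank-1 block modulo $p$. It is \emph{strongly balanced} if \eqref{eq:N} is rank-1 block over the rationals for every primitive positive (pp-) definable $R$. By \cite{DR13}, $\NCSP(\cH)$ is solvable in polynomial time if $\cH$ is strongly balanced, and is \#P-complete otherwise.

\medskip
\noindent\textbf{The existing results on modular counting.}
Faben \cite{Fab08} classified 2-element structures, and Guo et al.\ \cite{GHLX11} added weights. Bulatov and Kazeminia \cite{BK22} classified graphs, confirming the conjecture of Faben and Jerrum \cite{FJ15}. The study of general structures began with the following algorithm.

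\begin{theorem}[\cite{KB25}]\label{the:KB}
If $\cH$ is 2-rigid and strongly 2-rectangular, and $\SP\cH_2$ has a Mal'tsev polymorphism, then $\#_2\mathsf{CSP}(\cH)$ is solvable in polynomial time.
\end{theorem}

The closest work to ours is \cite{BK26}. It proves that a $p$-conservative structure gives a hard problem unless $\SP\cH_p$ has a Mal'tsev polymorphism, and proves a similar result for 3-element structures after a further domain reduction. With Theorem~\ref{the:KB} this yields dichotomies for $p=2$. For odd $p$ both classifications leave the Mal'tsev case open. The obstacle identified in \cite{BK26} is the complexity of partition functions over finite fields.

\medskip
\noindent\textbf{Our Results.}
Our main theorem shows that rectangularity alone determines the complexity.

\begin{theorem}\label{the:main}
Let $p$ be a prime and $\cH$ a $p$-rigid structure that has at most $p$ elements or is $p$-conservative. Then $\cH$ is strongly $p$-rectangular if and only if $\SP\cH_p$ has a Mal'tsev polymorphism. In that case $\NpCSP(\cH)$ is solvable in polynomial time. Otherwise it is $\#_p$P-complete. It is decidable which case holds.
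\end{theorem}

The bound $|H|\le p$ is the best possible for this criterion (Example~\ref{exa:tight}). The dichotomy is proved for weighted constraints over any finite field of characteristic $p$ (Theorem~\ref{the:weighted}). In particular, it covers the partition function of every $k\tm k$ matrix over such a field, for $k\le p$.

\begin{corollary}\label{cor:main}
(1) For every prime $p$ and every structure $\cH$ with at most three elements, $\NpCSP(\cH)$ is solvable in polynomial time or is $\#_p$P-complete.\\
(2) If $\cH$ is strongly balanced, $\NpCSP(\cH)$ is solvable in polynomial time for every $p$. Otherwise it is $\#_p$P-complete for all but finitely many $p$.
\end{corollary}

Our algorithm itself needs no bound on $|H|$, and gives the following.

\begin{theorem}\label{the:balanced}
Let $p$ be any prime. If $\cH$ is strongly $p$-balanced and $\SP\cH_p$ has a Mal'tsev polymorphism, then $\NpCSP(\cH)$ is solvable in polynomial time.
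\end{theorem}

Strong 2-balancedness is the same as strong 2-rectangularity \cite{KB25}, so Theorem~\ref{the:KB} is the case $p=2$. We do not obtain a dichotomy for all pairs $(\cH,p)$. Section~\ref{sec:limits} says what remains open.

\section{Preliminaries}

Throughout, $\bbF$ is a finite field with $q$ elements and characteristic $p$. Relations are identified with their indicator functions. For a function $u$ and a set $S$ we write $u(S)=\sum_{x\in S}u(x)$.

A \emph{character} of a finite abelian group $G$ is a homomorphism $G\to\bbF^*$. Our groups have exponent dividing $q-1$. Hence $|G|\ne0$ in $\bbF$, there are $|G|$ characters, they are linearly independent, and a nontrivial character sums to $0$.

\subsection{Weighted languages and definable functions}

A \emph{language} $\Gm$ is a finite set of functions $f\colon H^r\to\bbF$ of various arities. An instance $\cP$ of $\NFCSP(\Gm)$ is a product of functions from $\Gm$ applied to variables $x_1,\dots,x_n$. The goal is to compute the sum $Z(\cP)$ of this product over $H^n$. A structure $\cH$ is a language over $\bbF_p$, and the corresponding problem is $\NpCSP(\cH)$. The group $\Aut(\Gm)$ consists of the permutations of $H$ that preserve the values of all $f\in\Gm$. The language is \emph{$p$-rigid} if $p$ does not divide $|\Aut(\Gm)|$.

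A function is \emph{definable} if it has the form $F(\bx)=c\sum_\bz\Phi(\bx,\bz)$. Here $c\in\bbF$, and $\Phi$ is a product of functions from $\Gm$, equalities, and constant relations $C_a=\{a\}$. Definable functions are closed under products, summing out variables, identifying variables, and \emph{pinning} a variable to a value. The function $F^{q-1}$ is the indicator of the support of $F$. The function $F^{2q-3}$ is $1/F$ on the support and $0$ elsewhere, so we may also divide.

A relation is \emph{definable} if it is the support of a definable function. We call $\Gm$ \emph{rectangular} if all definable relations are rectangular. A variable ranging over a definable set $A\sse H^n$ stands for a tuple of $n$ variables. A \emph{weight on $A$} is a definable function that vanishes outside $A$.

For a structure $\cH$, the relations in $\SP\cH_p$ are exactly the supports of functions definable without constant relations. Indeed, $\exists^{\equiv p}\bz\,R(\bx,\bz)$ has indicator $(\sum_\bz R(\bx,\bz))^{p-1}$. Every definable relation arises from one of these by pinning, and pinning preserves rectangularity and Mal'tsev polymorphisms. So $\cH$ is a rectangular language exactly when it is strongly $p$-rectangular. Likewise, a Mal'tsev polymorphism of $\SP\cH_p$ preserves all definable relations.

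The next lemma is a weighted form of the usual reduction for constants \cite{BD07,BK22,KB25}.

\begin{lemma}\label{lem:pin}
If $\Gm$ is $p$-rigid and $\Delta$ is a finite set of definable functions, then $\NFCSP(\Delta)$ reduces to $\NFCSP(\Gm)$.
\end{lemma}

\begin{proof}
Substitute the definitions, and remove equalities by identifying variables. If some variable is pinned to two different values, the answer is $0$. Otherwise merge the variables pinned to $a$ into one variable $v_a$, creating it if necessary, and drop the constant relations. For $\pi\colon H\to H$, let $F(\pi)$ be the sum over all other variables when $v_a=\pi(a)$ for every $a$. We need $F(\mathrm{id})$, and this equals $F(\pi)$ for every $\pi\in\Aut(\Gm)$. The indicator of $\Aut(\Gm)$ is
\[
J(\pi)=\prod_{a\ne b}\bigl(1-[\pi(a)=\pi(b)]\bigr)\prod_{f\in\Gm}\prod_\ba\Bigl(1-\bigl(f(\pi(\ba))-f(\ba)\bigr)^{q-1}\Bigr).
\]
It expands to a fixed linear combination of products of equalities and constraints on the $v_a$. So a constant number of oracle calls gives $\sum_\pi J(\pi)F(\pi)=|\Aut(\Gm)|\,F(\mathrm{id})$, and $|\Aut(\Gm)|\ne0$ in $\bbF$.
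\end{proof}

\subsection{Nondegenerate languages}

We call $\Gm$ \emph{nondegenerate} if, for any pairwise disjoint nonempty sets $Y_1,\dots,Y_s\sse H$, there is a definable unary function $u$ with $u(Y_i)\ne0$ for all $i$.

\begin{lemma}\label{lem:nondeg}
If $|H|\le p$, or every subset of $H$ is definable, then $\Gm$ is nondegenerate.
\end{lemma}

\begin{proof}
For $s=1$ use a constant relation. If $s\ge2$ and $|H|\le p$, then $0<|Y_i|<p$ and we take $u=1$. If every subset is definable, take a set that meets each $Y_i$ in one element.
\end{proof}

\section{Overview of the Results}

\noindent\textbf{Hardness.}
As in \cite{BD07,BK22}, a failure of rectangularity is reduced to a blow-up of the path on four vertices. Nondegeneracy gives the four parts nonzero weight. Over $\bbF_p$ this is the weighted bipartite independent set problem of G\"obel, Lagodzinski and Seidel \cite{GLS18}. In Section~\ref{sec:hard} we prove hardness directly over any finite field, by a lemma that turns a multiplicative factor into a zero.

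\medskip
\noindent\textbf{Rectangularity controls the values.}
For $p=2$ a function is determined by its support. For odd $p$ it is not, and one might expect a second source of hardness in the nonzero values. Section~\ref{sec:rows}, the core of the paper, shows that there is none for nondegenerate languages. A genuine interaction of three variables can be amplified until it produces a non-rectangular support. So in a rectangular language all interactions are quadratic, and definable matrices are built from character tables. Such matrices are familiar from exact counting \cite{GGJT10,CCL13}. It follows that proportionality of rows is a definable relation. Liu and Meng \cite{LM26} prove an analogous definability statement over the complex numbers, starting from block orthogonality.

\medskip
\noindent\textbf{The algorithm.}
Section~\ref{sec:alg} eliminates variables one at a time, grouping proportional rows. The scheme is that of Cai and Chen \cite{CC17}, and it uses the compact representations of \cite{BD06,DR13}. We give a full proof over $\bbF$.

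\section{Hardness and Rectangularity}\label{sec:hard}

In this section $\Gm$ is nondegenerate. We first extend nondegeneracy, for two parts, to sets of any arity.

\begin{lemma}\label{lem:cut}
Let $A\sse H^n$ be definable, and let $S$ be any set with $\emptyset\ne S\subsetneq A$. Then there is a weight $u$ on $A$ with $u(S)\ne0$ and $u(A-S)\ne0$.
\end{lemma}

\begin{proof}
We use induction on $n$. The case $n=1$ follows from the definition. Call $S$ and $A-S$ the \emph{sides}. If pinning one coordinate to some value leaves points of both sides, apply the induction hypothesis to the resulting relation and multiply by the constant relation.

Otherwise every single coordinate determines the side. Write points as $(\bw,y)$ with $y\in H$, and let $Y_\bw=\{y\mid(\bw,y)\in A\}$. Choose prefixes $\bw_0,\bw_1$ of points on opposite sides. The sets $Y_{\bw_0}$ and $Y_{\bw_1}$ are disjoint, so some definable $v$ has a nonzero sum on each. The support of $f(\bw)=\sum_yv(y)A(\bw,y)$ therefore contains prefixes from both sides. By induction it has a weight $u'$ with nonzero sum on each side. Set $u(\bw,y)=u'(\bw)v(y)A(\bw,y)/f(\bw)$. Then $\sum_yu(\bw,y)=u'(\bw)$, as required.
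\end{proof}

For $A$ and $S$ as in Lemma~\ref{lem:cut}, $\ld\in\bbF$, and $d\ge1$, let $P_{\ld,d}$ be the function that equals $\ld$ on $S^d$, equals $1$ on $A^d-S^d$, and vanishes outside $A^d$. Note that $P_{0,2}$ is a non-rectangular relation.

\begin{lemma}\label{lem:and}
Suppose that for some $\mu\ne1$ the functions $P_{\mu,d}$ are definable for all $d$. Then the $P_{0,d}$ are definable for all $d$, and there is a weight $v$ on $A$ with $v(A-S)=1$ and $v(S)=-1$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:cut} and scaling, there is a weight $u$ with $u(A-S)=1$ and $u(S)=\beta\ne0$. Let $\Lambda$ be the set of $\ld\in\bbF^*$ such that $P_{\ld,d}$ is definable for all $d$. It is a subgroup of $\bbF^*$.

Suppose $1+\beta\ld\ne0$ for all $\ld\in\Lambda$. In particular $1+\beta\ne0$. For $\ld\in\Lambda\cup\{\mu\}$ we have
\[
\sum_zu(z)P_{\ld,d+1}(\bx,z)=(1+\beta)P_{\ld',d}(\bx),\qquad\text{where }\ld'=\frac{1+\beta\ld}{1+\beta}.
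\]
The group $\Lambda$ is nontrivial: it contains $\mu$ if $\mu\ne0$, and it contains $\mu'=1/(1+\beta)\ne1$ if $\mu=0$. Hence its elements sum to $0$. The map $\ld\mapsto\ld'$ is injective and sends $\Lambda$ into $\Lambda$, so it permutes $\Lambda$. Summing its values gives $0=|\Lambda|/(1+\beta)$. This is impossible, because $|\Lambda|$ divides $q-1$.

So $\beta\ld_1=-1$ for some $\ld_1\in\Lambda$, and we take $v=uP_{\ld_1,1}$. If $\mu=0$ we are done. Otherwise
\[
\sum_zv(z)P_{1/\mu,1}(z)P_{\mu,d+1}(\bx,z)=(1-1/\mu)P_{0,d}(\bx).\qedhere
\]
\end{proof}

\begin{proposition}\label{pro:hard}
If $\Gm$ is nondegenerate, $p$-rigid, and not rectangular, then $\NFCSP(\Gm)$ is $\#_p$P-hard.
\end{proposition}

\begin{proof}
Let $R(x,y)$ be definable and non-rectangular, where $x$ and $y$ are tuples. Choose definable sets $A,B$ with $|A|+|B|$ minimal such that $R$ is non-rectangular on $A\tm B$. Say $(a,c),(a,d),(b,c)\in R$ and $(b,d)\notin R$, with $a,b\in A$ and $c,d\in B$. The sets $B_x=\{y\in B\mid(x,y)\in R\}$ are definable. By minimality $B_a=B$, and likewise $c\in B_x$ for all $x\in A$.

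Suppose $B_x\ne B$. Then $R$ is rectangular on $A\tm B_x$, where it has a full row $a$ and a full column $c$. So it contains $A\tm B_x$, that is, $B_x\sse B_{x'}$ for all $x'\in A$. Hence all the sets $B_x$ other than $B$ equal one set $T$, with $\emptyset\ne T\subsetneq B$.

Let $S=\{x\in A\mid B_x=B\}$. It contains $a$ but not $b$. By Lemma~\ref{lem:cut} there is a weight $w$ on $B$ with $w(T)=1$ and $w(B-T)=\gamma\ne0$. For every $k$ and all $x_1,\dots,x_k\in A$,
\[
\sum_yw(y)\prod_{i=1}^kR(x_i,y)=P_{1+\gamma,k}(x_1,\dots,x_k).
\]
Lemma~\ref{lem:and} now provides the functions $P_{0,k}$ and the weight $v$. The definable function
\[
D(x,x')=P_{0,2}(x,x')\sum_zv(z)P_{0,2}(x,z)P_{0,2}(x',z)
\]
on $A^2$ equals $1$ if exactly one of $x,x'$ lies in $S$, and equals $0$ otherwise.

Take a 3-CNF with $n$ variables. For each of its $2n$ literals $\ell$ introduce a variable $x_\ell$ with weight $v$. Add the constraints $D(x_\ell,x_{\neg\ell})$ for each complementary pair, and $P_{0,3}(x_{\neg\ell_1},x_{\neg\ell_2},x_{\neg\ell_3})$ for each clause $\ell_1\vee\ell_2\vee\ell_3$. Read $x_\ell\in S$ as ``$\ell$ is true''. The value of this instance is $(-1)^n$ times the number of satisfying assignments. Counting these modulo $p$ is $\#_p$P-complete, by the parsimonious form of Cook's theorem. Lemma~\ref{lem:pin} completes the reduction.
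\end{proof}

\section{Mal'tsev Polymorphisms and Proportional Rows}\label{sec:rows}

In this section $\Gm$ is nondegenerate and rectangular.

\subsection{Existential quantifiers}

\begin{lemma}\label{lem:exists}
For every definable relation $R(\bw,\bz)$ there is a weight $\kappa$ on $R$ such that $\sum_\bz\kappa(\bw,\bz)=1$ whenever $\bw$ extends to a tuple of $R$. Consequently, definable relations are closed under pp-definitions and have a common Mal'tsev polymorphism.
\end{lemma}

\begin{proof}
First let $\bz$ be a single variable $z$. By rectangularity, the sets $\{z\mid(\bw,z)\in R\}$ are pairwise equal or disjoint. Choose $u$ with a nonzero sum on each nonempty one. The support of $f(\bw)=\sum_zu(z)R(\bw,z)$ is the projection of $R$, and we take $\kappa=u(z)R(\bw,z)/f(\bw)$. For a longer tuple $\bz$, multiply the weights obtained for the successive projections.

A finite structure whose pp-definable relations are all rectangular has a Mal'tsev polymorphism \cite{HM73,DR13}. So every finite set of definable relations has one. There are only finitely many ternary operations on $H$, so one of them serves for all definable relations.
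\end{proof}

\subsection{Phases}

Let $A_1,\dots,A_d$ be definable sets with base points $o_i\in A_i$. A \emph{phase of degree $d$} is a definable function $t$ with support $A_1\tm\dots\tm A_d$ that equals $1$ whenever $x_i=o_i$ for some $i$, but is not identically $1$ on its support. Phases of degree 2 can occur in rectangular languages. An example is $(-1)^{xy}$ on $\{0,1\}$, for odd $p$.

\begin{lemma}\label{lem:phase}
There is no phase of degree 3.
\end{lemma}

\begin{proof}
Assume that there is one. We amplify it, and then extract the functions required by Lemma~\ref{lem:and}.

\smallskip\noindent
{\sc Step 1.} \emph{A phase of degree $d\ge3$ on $A_1,\dots,A_d$ yields a phase of degree $2d-2$ on the sets $A_1,\dots,A_{d-1},A_1,\dots,A_{d-1}$, with the same base points.}

Write the phase as $t(\bx,y)$ with $y\in A_d$. Let $G$ be the multiplicative group of functions on $A_d$ generated by the rows $g_\bx=t(\bx,\cdot)$. Every element of $G$ is definable. Let $S$ be the set of those $y$ with $g(y)=1$ for all $g\in G$. Then $o_d\in S\ne A_d$. Take $u$ from Lemma~\ref{lem:cut}, and put
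\[
f(g)=\sum_yu(y)g(y)\qquad(g\in G).
\]
This is a linear combination of the characters $g\mapsto g(y)$. The trivial character has coefficient $u(S)\ne0$, and the other coefficients sum to $u(A_d-S)\ne0$. So $f$ is nonzero and is not a multiple of a character.

Suppose $f(h)\ne0$. The definable relation $\{\bx\mid f(hg_\bx)\ne0\}$ contains every $\bx$ in which some entry is a base point, because then $g_\bx=1$. Since $d-1\ge2$, rectangularity for the split $x_1\mid x_2,\dots,x_{d-1}$ shows that it contains all of $A_1\tm\dots\tm A_{d-1}$. As the $g_\bx$ generate the finite group $G$, it follows that $f$ vanishes nowhere. For $h\in G$ consider the definable function
\[
t_h(\bx,\bx')=\frac{f(hg_\bx g_{\bx'})\,f(h)}{f(hg_\bx)\,f(hg_{\bx'})}.
\]
It equals $1$ when some argument is a base point. If every $t_h$ were identically $1$, then $f(hg_\bx)/f(h)$ would not depend on $h$, and $f/f(1)$ would be a character. So some $t_h$ is a phase.

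\smallskip\noindent
{\sc Step 2.} \emph{For some $A,S$ and some $\mu\ne1$, all the functions $P_{\mu,e}$ are definable.}

Step 1 gives phases of unbounded degree on a finite list of sets. For each of them choose a point where its value is not $1$. By the pigeonhole principle, some combination of a set $A$, a base point $o$, and an entry $b$ of the chosen point occurs in arbitrarily many positions. Pin the other positions to their entries in the chosen point.

For $S\sse A$, an \emph{$(S,d)$-function} is a definable function with support $A^d$ that equals $1$ outside $S^d$ and differs from $1$ at $(b,\dots,b)$. We have shown that $(A-\{o\},d)$-functions exist for arbitrarily large $d$. Pinning variables to $b$ gives them for all $d$. Let $S\sse A-\{o\}$ be minimal such that $(S,d)$-functions exist for all $d$. Then $b\in S$, and there is $d_0$ such that no $(S-\{s\},d_0)$-function exists for any $s\in S$.

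Fix $e$, and start with an $(S,d)$-function $t$ for $d=(e+1)|S|d_0$. We modify $t$ in rounds. It will always be nowhere zero on a power of $A$, and satisfy $t(b,\dots,b)\ne1$. Each of its variables will be \emph{fresh} or carry a \emph{label} $s\in S$. The function equals $1$ whenever a fresh variable lies outside $S$, or a variable labelled $s$ lies outside $S-\{s\}$. Initially all variables are fresh.

In a round, choose fresh variables $x_1,\dots,x_e,x$. Let $h(x_1,\dots,x_e)$ be $t$ with all other variables, including $x$, pinned to $b$. If $h$ is constant on $S^e$, then $h=P_{\mu,e}$ with $\mu=t(b,\dots,b)\ne1$, and we stop. Otherwise there are $\bs=(s_1,\dots,s_e)\in S^e$ and $i$ such that replacing $s_i$ by $b$ changes $h(\bs)$. Pin $x_j$ to $s_j$ for $j\ne i$, and replace $t$ with
\[
\frac{t|_{x_i:=x}}{t|_{x_i:=s_i}}.
\]
By the choice of $\bs$ and $i$, the new function differs from $1$ at $(b,\dots,b)$. It equals $1$ if $x\notin S$ or $x=s_i$, so we label $x$ with $s_i$. The other remaining variables keep their status.

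Each round uses $e+1$ fresh variables. After $|S|d_0$ rounds without stopping, $d_0$ variables would carry the same label $s$. Pinning the others to $b$ would give an $(S-\{s\},d_0)$-function. So the process stops. Since $\bbF$ is finite, one value $\mu$ occurs for infinitely many $e$. Identifying variables gives $P_{\mu,e}$ for all $e$.

\smallskip
By Lemma~\ref{lem:and} the non-rectangular relation $P_{0,2}$ is definable, a contradiction.
\end{proof}

\subsection{Character tables}

Let $F$ be a definable function whose support is a nonempty product $X\tm Y$. We view it as a matrix. Its \emph{normalization} at $(x_0,y_0)\in X\tm Y$ is the definable matrix
\[
M(x,y)=\frac{F(x,y)F(x_0,y_0)}{F(x,y_0)F(x_0,y)}.
\]
Row $x_0$ and column $y_0$ of $M$ consist of ones. Two rows of $F$ are proportional exactly when the corresponding rows of $M$ are equal. A \emph{column class} is a maximal subset of $Y$ on which the columns of $M$ are equal, and \emph{row classes} are defined likewise. Let $G$ be the multiplicative group generated by the rows of $M$. Each $y\in Y$ defines a character $\chi_y(g)=g(y)$ of $G$, and $\chi_y=\chi_{y'}$ exactly when $y$ and $y'$ lie in the same column class.

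\begin{lemma}\label{lem:group}
Suppose some weight $u$ on $Y$ has a nonzero sum on every column class. Then every character of $G$ has the form $\chi_y$. In particular, $|G|\le|Y|$, and the distinct columns of $M$ form a group under entrywise multiplication.
\end{lemma}

\begin{proof}
Put $f(g)=\sum_yu(y)g(y)$. A character has a nonzero coefficient in $f$ exactly when it lies in $C=\{\chi_y\mid y\in Y\}$. For large $n$, the map $\gamma(\bx)=\prod_{i=1}^nM(x_i,\cdot)$ sends $X^n$ onto $G$. Functions such as $f(g_0\gamma(\bx)\gamma(\bx'))$, for a fixed $g_0\in G$, are definable.

Hence the relation $\{(g,h)\mid f(gh)\ne0\}$ is rectangular. If $f$ is nonzero at $a,b,c$, this relation contains $(b,1)$, $(b,b^{-1}c)$ and $(a,1)$, so $f(ab^{-1}c)\ne0$. Thus the support of $f$ is a coset $g_0L$ of a subgroup $L$, and the set $A=\gamma^{-1}(L)$ is definable.

For $g\in L$ put $\phi(g)=f(g_0g)/f(g_0)$. The expression
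\[
\frac{\phi(ghk)\,\phi(g)\,\phi(h)\,\phi(k)}{\phi(gh)\,\phi(gk)\,\phi(hk)}
\]
equals $1$ if one of $g,h,k$ is $1$. Composed with $\gamma$, it is a definable function with support $A^3$. By Lemma~\ref{lem:phase}, with base points $(x_0,\dots,x_0)$, it is identically $1$. This says that the symmetric function $B(g,h)=\phi(gh)/(\phi(g)\phi(h))$ is a character of $L$ in each argument. Let $K$ be the subgroup of those $k\in L$ with $B(k,\cdot)=1$. Then $\phi(gk)=\phi(g)\phi(k)$ for $g\in L$ and $k\in K$.

By orthogonality of characters, $\chi\in C$ if and only if $\sigma(\chi)=\sum_{g\in L}\phi(g)/\chi(g)$ is nonzero. Substituting $gk$ for $g$ shows that $\sigma(\chi)=0$ unless $\chi=\phi$ on $K$. Conversely, if $\chi=\phi$ on $K$, then substituting $kh$ for $g$ gives
\[
\sigma(\chi)\sum_{h\in L}\frac{\chi(h)}{\phi(h)}=\sum_{k\in L}\frac{\phi(k)}{\chi(k)}\sum_{h\in L}B(k,h)=|K|\,|L|\ne0.
\]
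So $C$ is the set of all characters of $G$ that agree with $\phi$ on $K$. It contains the trivial character $\chi_{y_0}$, so $\phi=1$ on $K$. Therefore $k(y)=\chi_y(k)=1$ for all $k\in K$ and $y\in Y$. Hence $K$ is trivial, and $C$ contains every character.
\end{proof}

\begin{lemma}\label{lem:orth}
If $X,Y\sse H$, then there is a weight $v$ on $Y$ such that $v(Y)\ne0$ and $\sum_yv(y)M(x,y)/M(x',y)=0$ whenever rows $x$ and $x'$ of $M$ differ.
\end{lemma}

\begin{proof}
By nondegeneracy there are weights $w$ on $X$ and $u$ on $Y$ with nonzero sums on all row classes and all column classes, respectively. Let $W$ and $U$ be the diagonal matrices of these sums. Let $\bar M$ be $M$ with repeated rows and columns removed. By Lemma~\ref{lem:group} applied to the transpose, the rows of $\bar M$ form a group, which must be $G$. By Lemma~\ref{lem:group} applied to $M$, the matrix $\bar M$ is the character table of $G$. So it is square and invertible.

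The definable function $T(y,y')=\sum_xw(x)M(x,y)M(x,y')$ depends only on the classes of $y$ and $y'$. On classes its matrix is $\bar T=\bar M^{\mathsf T}W\bar M$, which is invertible. As $\bbF$ is finite, $(\bar TU)^r=I$ for some $r\ge1$. Compose $r$ copies of $T$, summing over the intermediate variables with weight $u$. The result is a definable function $E(y,y')$ whose matrix on classes is $(\bar TU)^{r-1}\bar T=U^{-1}$. Hence $v(y)=u(y)E(y,y)$ has sum $1$ on every column class.

For $g\in G$, the sum $\sum_yv(y)g(y)$ is therefore the sum of all characters at $g$. This is $|G|\ne0$ for $g=1$, and $0$ otherwise.
\end{proof}

For a definable function $F$ with support $X\tm Y$, where $X\sse H^k$ and $Y\sse H$, let
\[
\Omega_F=\{(\bx,\bx')\in X^2\mid F(\bx,\cdot)\text{ and }F(\bx',\cdot)\text{ are proportional}\}.
\]

\begin{proposition}\label{pro:rows}
The relation $\Omega_F$ is definable.
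\end{proposition}

\begin{proof}
Let $\rho$ be the set of pairs $(\bx,\bx')\in X^2$ such that
\[
\sum_yu(y)F(\bx,y)/F(\bx',y)\ne0\quad\text{for every weight $u$ on $Y$ with $u(Y)\ne0$.}
\]
There are finitely many unary functions, so $\rho$ is definable. It contains $\Omega_F$. Being reflexive and rectangular, it is an equivalence relation on $X$, and its classes are definable by pinning.

Suppose a class of $\rho$ contains two non-proportional rows. Let $X'$ be a minimal definable subset of that class that contains two such rows. Let $M$ be a normalization of the restriction of $F$ to $X'\tm Y$. Choose a coordinate $j$ that is not constant on $X'$. By minimality, the row $M(\bx,\cdot)$ depends only on $x_j$. Lemma~\ref{lem:exists} gives a weight $\kappa$ on $X'$ that sums to $1$ on each nonempty slice $x_j=z$. Then
\[
M'(z,y)=\sum_{\bx\colon x_j=z}\kappa(\bx)M(\bx,y)
\]
is a normalized definable matrix on $\pr_jX'\tm Y$, and it has the same set of rows as $M$. Apply Lemma~\ref{lem:orth} to $M'$. The resulting weight shows that two non-proportional rows of $X'$ are not related by $\rho$, a contradiction. So $\rho=\Omega_F$.
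\end{proof}

\section{An Algorithm for Arbitrary Primes}\label{sec:alg}

In this section $\Gm$ is an arbitrary language. A Mal'tsev operation is \emph{compatible} with $\Gm$ if it preserves all definable relations and all the relations $\Omega_F$ introduced before Proposition~\ref{pro:rows}.

\subsection{Frames}

Let $m$ be a Mal'tsev operation on a fixed finite set $E$, and let $R\sse E^n$ be preserved by $m$. A triple $(i,a,b)$ is a \emph{fork} of $R$ if there are $\ba,\bb\in R$, possibly equal, that agree in the first $i-1$ coordinates and have $i$th entries $a$ and $b$. A \emph{frame} of $R$ is a subset of at most $2n|E|^2$ tuples that has the same forks.

\begin{proposition}[\cite{BD06}, see also \cite{DR13}]\label{pro:frames}
Given a frame of $R$ and a constraint of bounded arity whose relation is preserved by $m$, a frame of the set of tuples of $R$ that satisfy the constraint can be computed in polynomial time.
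\end{proposition}

In particular, we can pin coordinates. So we can test whether a given prefix extends to a tuple of $R$, and find an extension. Projecting a frame to an initial segment of the coordinates gives a frame of the projection, once superfluous tuples are discarded. We need two more standard facts.

\begin{lemma}\label{lem:frames}
The following can be done in polynomial time.\\
(1) Given a frame of $R$ and a tuple $\bx$, decide whether $\bx\in R$, and if so obtain $\bx$ from tuples of the frame by at most $n$ applications of $m$.\\
(2) Given frames of a bounded number of relations whose union is preserved by $m$, compute a frame of the union.
\end{lemma}

\begin{proof}
(1) Start with any tuple $\by$ of the frame. Suppose $\by\in R$ agrees with $\bx$ in the first $i-1$ coordinates. If $\bx\in R$, then $(i,y_i,x_i)$ is a fork, witnessed by some $\ba,\bb$ in the frame. The tuple $m(\by,\ba,\bb)\in R$ agrees with $\bx$ in the first $i$ coordinates. If the frame is empty or a required fork is missing, then $\bx\notin R$.

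(2) For each $i$ and $a$, take from the frames a tuple $\bt$ with $t_i=a$, if there is one. For each $b$, search each of the relations for a tuple with prefix $(t_1,\dots,t_{i-1},b)$. If $\ba,\bb$ witness the fork $(i,a,b)$ in the union, then $m(\bt,\ba,\bb)$ has this prefix. So the search finds witnesses for all forks.
\end{proof}

\subsection{The Algorithm}

\begin{theorem}\label{the:alg}
If $\Gm$ has a compatible Mal'tsev operation $m$, then $\NFCSP(\Gm)$ is solvable in polynomial time.
\end{theorem}

\begin{proof}
Let $F_n(x_1,\dots,x_n)$ be the product of the constraints of an instance $\cP$, and let $F_{k-1}(\bx)=\sum_{y\in H}F_k(\bx,y)$. The support $S_k$ of $F_k$ is preserved by $m$. For $k=n,\dots,1$ we construct a frame of $S_k$ and a procedure that evaluates $F_k$. At the end we output $Z(\cP)=\sum_yF_1(y)$. For $k=n$ the evaluation is direct, and the frame is obtained from a frame of $H^n$ by Proposition~\ref{pro:frames}. We now pass from $k\ge2$ to $k-1$.

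\smallskip\noindent
{\sc Step 1: blocks.} By rectangularity, $S_k$ is a union of at most $|H|$ products $X\tm Y$, with the sets $X\sse H^{k-1}$ pairwise disjoint and the sets $Y\sse H$ pairwise disjoint. The forks at position $k$ determine the sets $Y$. For each block fix $y_0\in Y$. Pinning the last coordinate to $y_0$ and projecting gives a frame of $X$.

\smallskip\noindent
{\sc Step 2: types.} The \emph{type} of $\bx\in X$ is the vector $\tau(\bx)=F_k(\bx,\cdot)/F_k(\bx,y_0)$. The set $Q$ of types in a block has at most $q^{|H|}$ elements. The restriction of $F_k$ to the block is definable, so $m$ preserves the relation of having equal types. Therefore
\[
m(\tau(\ba),\tau(\bb),\tau(\bc)):=\tau(m(\ba,\bb,\bc))
\]
is a well-defined Mal'tsev operation on $Q$.

Compute the types of the tuples in the frame of $X$, and keep one representative of each type. Apply $m$ to triples of representatives, adding a representative whenever a new type appears, until none does. The frame generates $X$ by Lemma~\ref{lem:frames}(1). So this finds all of $Q$, together with the table of $m$ on $Q$. From now on, Lemma~\ref{lem:frames}(1) and this table give $\tau(\bx)$ for any $\bx\in X$ without evaluating $F_k$.

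\smallskip\noindent
{\sc Step 3: evaluation.} If $\bx$ lies in none of the sets $X$, then $F_{k-1}(\bx)=0$. If $\bx\in X$, then
\[
F_{k-1}(\bx)=F_k(\bx,y_0)\sum_{y\in Y}\tau(\bx)(y).
\]
Thus one evaluation of $F_{k-1}$ takes at most one evaluation of $F_k$, plus time polynomial in $n$.

\smallskip\noindent
{\sc Step 4: the new frame.} The relation $\{(\bx,\tau(\bx))\mid\bx\in X\}$ is preserved by $m$. Its last coordinate is a function of the others. So appending types to the tuples of the frame of $X$ and to the representatives gives witnesses for all its forks. Pad each coordinate with a fixed element to view it as a relation on $H\tm Q$, which is one of finitely many Mal'tsev algebras. Pinning the last coordinate and projecting now gives a frame of each set $\{\bx\in X\mid\tau(\bx)=t\}$. By Step 3, $S_{k-1}$ is the union of these sets over all blocks and all types whose entries have a nonzero sum. Lemma~\ref{lem:frames}(2) gives its frame.

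\smallskip
By Step 3 the cost of an evaluation grows additively from one stage to the next, so it remains polynomial. Each of the $n-1$ stages uses polynomially many evaluations.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{the:balanced}]
Let $F$ be definable with support $X\tm Y$. Up to a scalar, $F$ is a submatrix of a matrix \eqref{eq:N} taken modulo $p$. Here $R$ is the conjunction that defines $F$, with the constants replaced by extra row variables. (If no variable is summed out, $F$ is constant on $X\tm Y$.) A submatrix of a rank-1 block matrix that has no zero entries has rank 1. So $\Omega_F=X^2$, which is definable. Hence every Mal'tsev polymorphism of $\SP\cH_p$ is compatible, and Theorem~\ref{the:alg} applies.
\end{proof}

\section{The Classification}

\subsection{The dichotomy}

\begin{theorem}\label{the:weighted}
For a nondegenerate language $\Gm$ over $\bbF$ the following are equivalent:\\[1mm]
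(1) $\Gm$ is rectangular;\\
(2) the definable relations have a common Mal'tsev polymorphism;\\
(3) $\Gm$ has a compatible Mal'tsev operation.\\[1mm]
If they hold, $\NFCSP(\Gm)$ is solvable in polynomial time. If they fail and $\Gm$ is $p$-rigid, it is $\#_p$P-hard. In particular, for every language on at most $p$ elements the problem is solvable in polynomial time or is $\#_p$P-hard.
\end{theorem}

\begin{proof}
Clearly (3) implies (2), and (2) implies (1). Lemma~\ref{lem:exists} and Proposition~\ref{pro:rows} show that (1) implies (3). The complexity claims are Theorem~\ref{the:alg} and Proposition~\ref{pro:hard}.

A language with $|H|\le p$ is nondegenerate by Lemma~\ref{lem:nondeg}. If it is not $p$-rigid, it has an automorphism that is a cycle on all of $H$. This automorphism splits the assignments into orbits of size $p$ on which the product of the constraints is constant. So every instance with at least one variable has value $0$.
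\end{proof}

To decide the criterion we compare powers of $\cH$, as is done for exact counting in \cite{DR13,LM26}. We use the modular form of Lov\'asz's theorem: if $\cA$ and $\cB$ are $p$-rigid and $\hom(\cG,\cA)\equiv\hom(\cG,\cB)\pmod p$ for all $\cG$, then $\cA\cong\cB$ \cite[Appendix~A]{KB25}.

\begin{proposition}\label{pro:decide}
Given any structure $\cH$ and prime $p$, it is decidable whether $\SP\cH_p$ has a Mal'tsev polymorphism.
\end{proposition}

\begin{proof}
We test each Mal'tsev operation $m$ on $H$. Add a unary symbol $U_\bt$ for each $\bt\in H^3$. Let $\cA$ be $\cH^3$ with $U_\bt=\{\bt\}$. Let $\cB$ be $\cH^{p+2}$ with $U_\bt=\{(\bt,m(\bt),\dots,m(\bt))\}$, where $m(\bt)$ is repeated $p-1$ times.

Let $\cG$ be a structure in the enlarged signature. If an element lies in two different sets $U_\bt$, then $\cG$ maps to neither $\cA$ nor $\cB$. Otherwise list the elements that lie in some $U_\bt$, and write the $i$th one's label as $\bt=(a_i,b_i,c_i)$. Let $F(\bx)$ count the homomorphisms from $\cG$ to $\cH$, ignoring the new symbols, that send this list to $\bx$. Then
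\[
\hom(\cG,\cA)=F(\ba)F(\bb)F(\bc),\qquad \hom(\cG,\cB)=F(\ba)F(\bb)F(\bc)\,F(m(\ba,\bb,\bc))^{p-1}.
\]
Up to repeated coordinates, the relations of $\SP\cH_p$ are the supports modulo $p$ of such functions $F$. Moreover, every triple $\ba,\bb,\bc$ arises from some labelling. So $m$ preserves $\SP\cH_p$ if and only if the two counts are congruent for all $\cG$. Since $\cA$ is rigid, this holds if and only if $\cA\cong\cB^{*p}$, which is a finite test.
\end{proof}

Theorem~\ref{the:main} now follows from Lemma~\ref{lem:nondeg}, Theorem~\ref{the:weighted} with $\bbF=\bbF_p$, and Proposition~\ref{pro:decide}.

\begin{proof}[Proof of Corollary~\ref{cor:main}]
(1) If $|H|\le p$, use Theorem~\ref{the:weighted}. The only other case is $p=2$ and $|H|=3$, where the dichotomy is proved in \cite{BK26}.

(2) If $\cH$ is strongly balanced, count exactly using \cite{DR13}. Otherwise fix a pp-definable relation $R$, of arity $n$, whose matrix $N$ in \eqref{eq:N} is not rank-1 block. Let $p>|H|^n$. Then $\cH$ is $p$-rigid and nondegenerate. Suppose it is strongly $p$-rectangular.

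By Lemma~\ref{lem:exists}, $R$ is definable, and hence so is $N$ modulo $p$. The entries of $N$ are smaller than $p$, so reduction modulo $p$ keeps the support. This support is therefore a disjoint union of definable products. On one of them, $X\tm Y$, the matrix $N$ has rational rank at least 2. So its normalization has a positive rational entry $r\ne1$, which can be chosen independently of $p$.

Since $|Y|<p$, Lemma~\ref{lem:group} applies with $u$ the indicator of $Y$. It gives $|G|\le|Y|$, and so $r^{|Y|!}\equiv1\pmod p$. Only finitely many primes satisfy this congruence. For all other primes $p>|H|^n$, Theorem~\ref{the:main} gives hardness.
\end{proof}

\subsection{The limits of the criterion}\label{sec:limits}

The exceptional primes in Corollary~\ref{cor:main}(2) can be larger than $|H|$.

\begin{example}
Let $H$ have nine elements and two equivalence relations $\alpha,\beta$, each with two classes. Let the $i$th class of $\alpha$ meet the $j$th class of $\beta$ in $N_{ij}$ elements, where $N=\left(\begin{smallmatrix}3&1\\1&4\end{smallmatrix}\right)$. The relation $\alpha(x,z)\wedge\beta(z,y)$ shows that $\cH=(H;\alpha,\beta)$ is not strongly balanced, so exact counting is \#P-complete.

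To count the solutions of an instance, choose an $\alpha$-class for each connected component of the $\alpha$-constraints, and a $\beta$-class for each component of the $\beta$-constraints. Each variable then contributes a factor $N_{ij}$. Modulo 11 we have $N_{ij}\equiv r_is_j$ with $r=(1,4)$ and $s=(3,1)$. So the sum factors over the components, and $\#_{11}\mathsf{CSP}(\cH)$ is solvable in polynomial time.

Every multi-sorted refinement of $\cH$ in the sense of \cite{KB25} has sorts of size at most 9, and so is 11-rigid. Thus rigidity of the refinements does not force modular and exact counting to have the same complexity. No example of this was known in \cite{KB25,BK26}.
\end{example}

The next example, a smaller version of the structure $\mathcal T_p$ of \cite{KB25}, shows that Theorem~\ref{the:main} fails on $p+1$ elements.

\begin{example}\label{exa:tight}
Let $H=\{0,1,\dots,p\}$, with all constant relations and the non-rectangular relation $\{(x,y)\mid x=0\text{ or }y=0\}$. This structure is rigid. At each variable not bound by a constant relation, the values $1,\dots,p$ can be permuted cyclically, independently of all other variables. So modulo $p$ only the solution in which all these variables equal $0$ can contribute, and the problem is solvable in polynomial time.
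\end{example}

A dichotomy for all structures and all primes remains open, and it must allow for cancellations like the one in Example~\ref{exa:tight}. The unresolved structures are degenerate: they have more than $p$ elements and are not $p$-conservative. For such structures and odd $p$, we also do not know whether a Mal'tsev polymorphism of $\SP\cH_p$ alone implies tractability.

\end{document}
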